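\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[One operator determines the Schubert product]{One differential operator determines the product of Schubert polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E05 and 14M15}
\keywords{Schubert polynomials, Structure constants, Leibniz rule, Reduced decompositions, Weak order}

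\begin{abstract}
The operators $\xi$ and $\nabla$ lower the degree of a Schubert polynomial by one and satisfy the Leibniz rule. Nenashev proved that together they determine the product of two Schur functions.

We prove that $\xi$ alone determines the product of any two back stable Schubert polynomials, and that $\nabla$ alone determines the product of any two ordinary Schubert polynomials. In each case the Schubert structure constants are the only non-negative integers which define a graded unital product satisfying the Leibniz rule. In particular, every procedure for merging reduced decompositions which agrees with $\xi$ computes the structure constants.

For non-negative real constants the same holds under one further condition in degree two. Non-negativity cannot be dropped, even if both operators are used.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

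Schubert polynomials $\Sch_w$ were introduced by A.\,Lascoux and M.-P.\,Sch\"utzenberger \cite{LS} as representatives of the Schubert classes in the cohomology of the flag variety. They form a basis of the polynomial ring and include the Schur polynomials. The coefficients in
$$\Sch_u\Sch_v=\sum_w c_{u,v}^w\Sch_w$$
count intersection points, so they are non-negative integers. Back stable Schubert polynomials \cite{LLS} are indexed by permutations of all integers, and they have the same structure constants.

Two derivations act simply on these bases. The operator $\nabla$ goes back to R.\,Stanley \cite{St} and to Z.\,Hamaker, O.\,Pechenik, D.\,E.\,Speyer, and A.\,Weigandt \cite{HPSW}. The operator $\xi$ was found by G.\,Nenashev \cite{Nen}. His main theorem \cite[Theorem~1]{Nen} says that the Littlewood--Richardson product is the only graded product of Young diagrams for which both $\xi$ and $\nabla$ are derivations. He also characterized the product of a Schur polynomial and a Schubert polynomial, using in addition the divided differences $\partial_i$, $i\ne0$ \cite[\S6]{Nen}.

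Here we characterize the product of two arbitrary Schubert polynomials. We use only one of the two operators and no divided differences. In exchange we ask the structure constants to be non-negative integers, as they are in any counting rule.

\subsection{Operations on permutations}
Let $S_\bZ$ and $S_\bN$ be the groups of permutations of $\bZ$ and of $\bN=\{1,2,\ldots\}$ which move finitely many elements. Let $\R_\bZ$ and $\R_\bN$ be the real vector spaces with bases $\{\Sch_w,\ w\in S_\bZ\}$ and $\{\Sch_w,\ w\in S_\bN\}$, graded by the length $\ell(w)$. These are the rings of back stable and of ordinary Schubert polynomials. We write $1=\Sch_{\mathrm{id}}$ and $\sigma_k=\Sch_{s_k}$. The two operators are
$$\xi\Sch_w=\sum_{i:\ s_iw<w}\Sch_{s_iw}\qquad\text{and}\qquad\nabla\Sch_w=\sum_{i:\ s_iw<w}i\,\Sch_{s_iw}.$$
Both are derivations of $\R_\bZ$, and $\nabla=\sum_i\partial/\partial x_i$ is a derivation of $\R_\bN$. Throughout the paper,
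$$(\R,\delta)\ \text{ stands for either of the pairs }\ (\R_\bZ,\xi)\ \text{ and }\ (\R_\bN,\nabla).$$

We call a bilinear map $*:\R\times\R\to\R$ a \emph{multiplication map} if
\begin{itemize}
\item $\Sch_u*\Sch_v=\sum_w m_{u,v}^w\Sch_w$ is homogeneous of degree $\ell(u)+\ell(v)$;
\item $1*X=X*1=X$ for all $X$;
\item $\delta(X*Y)=(\delta X)*Y+X*(\delta Y)$ for all $X,Y$.
\end{itemize}
Neither commutativity nor associativity is assumed. For $\delta=\xi$ the last property is the recurrence
\begin{equation}\label{eq:rec}
\sum_{i:\ s_iw>w}m_{u,v}^{s_iw}=\sum_{i:\ s_iu<u}m_{s_iu,v}^{w}+\sum_{i:\ s_iv<v}m_{u,s_iv}^{w},
\end{equation}
and for $\delta=\nabla$ each term is multiplied by $i$. Our main result is the following.

\begin{theorem}\label{th:main}
On each of $\R_\bZ$ and $\R_\bN$ there is exactly one multiplication map whose structure constants are non-negative integers. It is the product of Schubert polynomials, i.e., $m_{u,v}^w=c_{u,v}^w$ for all $u,v,w$.
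\end{theorem}

\begin{example}
The recurrence \eqref{eq:rec} cannot be solved one degree at a time. For $u=v=s_1$ it has three non-negative integer solutions:
$$2\Sch_{s_2s_1},\qquad \Sch_{s_2s_1}+\Sch_{s_0s_1},\qquad 2\Sch_{s_0s_1}.$$
Theorem~\ref{th:main} says that only the middle one extends to all degrees.
\end{example}

Integrality is needed only to find the product of two distant simple transpositions.

\begin{theorem}\label{th:real}
A multiplication map with non-negative real structure constants is the product of Schubert polynomials as soon as one of the following holds:
\begin{enumerate}
\item $m_{s_k,s_j}^{s_ks_j}=1$ for every $j$ and all sufficiently large $|k|$;
\item $m_{u,v}^w=0$ unless $w\geq u$ in the Bruhat order;
\item $\R=\R_\bZ$, and $\nabla$ also satisfies the Leibniz rule for $*$.
\end{enumerate}
\end{theorem}

Case (3) is the direct extension of Nenashev's theorem to all permutations; without non-negativity it is false (Example~\ref{ex:signed}). We do not know whether Theorem~\ref{th:real} holds with none of the three conditions. The analogous statement for Young diagrams fails (Theorem~\ref{th:young}).

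Both theorems come from a statement about a single operator. We write $X\geq0$ if all Schubert coefficients of $X$ are non-negative, and call an operator \emph{positive} if it preserves this property. Denote by $M_X$ the ordinary multiplication by $X$.

\begin{definition}
A positive homogeneous linear operator $T$ on $\R$ is a \emph{Leibniz operator} if $\delta T-T\delta=M_{\delta P}$, where $P=T(1)$. It is \emph{admissible} if either its degree is at least $2$, or its degree is $1$ and $T\sigma_k=P\sigma_k$ for all sufficiently large $|k|$.
\end{definition}

\begin{lemma}[Key lemma]\label{lem:key}
Every admissible operator $T$ equals $M_{T(1)}$.
\end{lemma}

The idea is to multiply by a long column $e_s(x_i,\ i<z)$ with $z$ very large. Positivity forces $T$ to commute with this multiplication. The column then reaches any prescribed place of a permutation, and positivity of $T$ becomes a family of new inequalities.

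\subsection{Merging reduced decompositions}
A combinatorial rule for all $c_{u,v}^w$ is not known. For special cases see \cite{Monk,Sot,PW,Yu} and the references there. Nenashev proposed to look for a rule which merges two reduced decompositions into one, and he observed that some such procedure agrees with $\xi$ \cite[\S3]{Nen}. Theorem~\ref{th:main} gives the converse.

A \emph{shuffle} for $u,v\in S_\bZ$ is an interleaving of a blue reduced word of $u$ and a red reduced word of $v$.

\begin{corollary}\label{cor:merge}
Suppose that every shuffle is sent to a reduced word of the same length, in such a way that
\begin{itemize}
\item a shuffle of one colour is sent to itself;
\item the map commutes with deleting the first letter;
\item the number $m_{u,v}^w$ of shuffles for $u,v$ which are sent to a given reduced word of $w$ does not depend on the choice of that word.
\end{itemize}
Then $m_{u,v}^w=c_{u,v}^w$ for all $u,v,w$.
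\end{corollary}

We do not construct an explicit procedure of this kind. Explicit ways to merge reduced words were given in the Monk and Pieri cases by T.\,B{\aa}{\aa}th \cite{Baa}. A refinement of the existence statement is due to C.\,Gaetz, R.\,Goldin, and A.\,Knutson \cite{GGK}, who also described all operators commuting with the divided differences. A.\,Hardt and D.\,Wallach \cite{HW} lifted $\xi$ and $\nabla$ to coloured words. O.\,Pechenik and A.\,Weigandt \cite{PW} used linear relations of the type \eqref{eq:rec} to extend one positive rule to a further family of products. None of these works shows that the relations determine the structure constants. A uniqueness theorem based on positivity, in the different setting of quantum cohomology of Grassmannians, was proved by A.\,S.\,Buch and C.\,Wang \cite{BW}.

\subsection*{The structure of the paper}
In \S\ref{sec:back} we collect the known facts which we use. In \S\ref{sec:column} we show that admissible operators commute with distant columns, and in \S\ref{sec:key} we deduce the key lemma. In \S\ref{sec:main} we treat operators of degree one and prove the results stated above. In \S\ref{sec:remarks} we discuss the hypotheses.

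\section{Back stable Schubert polynomials}\label{sec:back}

The \emph{letters} of $w$ are the indices which appear in its reduced words. We call $i$ a \emph{descent} of $w$ if $ws_i<w$, and a \emph{left descent} if $s_iw<w$. A permutation is \emph{$k$-Grassmannian} if it has no descent other than $k$. It \emph{occurs} in $X$ if its coefficient in $X$ is non-zero. We use the subword property of the Bruhat order and the rank criterion \cite[Chapter~2]{BB}: $u\leq w$ if and only if $r_u(i,q)\leq r_w(i,q)$ for all $i,q$, where
$$r_w(i,q)=\#\{a\leq i:\ w(a)\geq q\}.$$

As rings, $\R_\bN=\bR[x_1,x_2,\ldots]$ and $\R_\bZ=\bR[p_1,p_2,\ldots]\otimes\bR[x_i,\ i\in\bZ]$, where $p_r=\sum_{i\leq0}x_i^r$.

\begin{proposition}[cf.~\cite{LLS,Mac}]\label{pr:facts}\leavevmode
\begin{enumerate}
\item[(a)] The homomorphism $\R_\bZ\to\R_\bN$ which kills all $p_r$ and all $x_i$, $i\leq0$, sends $\Sch_w$ to $\Sch_w$ if $w\in S_\bN$, and to $0$ otherwise.
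\item[(b)] If $c_{u,v}^w\neq0$, then $w\geq u$, and every descent of $w$ is a descent of $u$ or of $v$. In $\R_\bZ$ the structure constants are invariant under $s_i\mapsto s_{i+1}$ and under $s_i\mapsto s_{-i}$.
\item[(c)] If every letter of $v$ exceeds every letter of $u$ by at least $2$, then $\Sch_u\Sch_v=\Sch_{uv}$.
\item[(d)] If $X\in\bR[x_i,\ i\in\bZ]\subset\R_\bZ$ and all permutations occurring in $X$ have a common letter, then $X=0$.
\end{enumerate}
\end{proposition}

For (d), shift the common letter to $0$. By the coproduct formula \cite[Theorem~3.16]{LLS}, setting all $p_r=0$ kills every $\Sch_w$ with the letter $0$, while it does not change $X$.

\subsection{Decreasing operators}
Put $D_i\Sch_w=\Sch_{s_iw}$ if $s_iw<w$, and $D_i\Sch_w=0$ otherwise. These operators satisfy the nilCoxeter relations. We have $\delta=\sum_id_iD_i$, where $d_i=1$ in $\R_\bZ$ and $d_i=i$ in $\R_\bN$. All $d_i$ are positive, so there is no cancellation in $\delta X$ for $X\geq0$. In particular,
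\begin{equation}\label{eq:pos}
X\geq0\ \text{ and }\ \delta X=0\quad\Longrightarrow\quad X\ \text{is a constant.}
\end{equation}

Put $\xi_{\geq q}=\sum_{i\geq q}D_i$ and
$$\Phi_q=\cdots(1+yD_{q+2})(1+yD_{q+1})(1+yD_q)=\sum_{j\geq0}y^jE_j^{q},$$
so that $E_1^q=\xi_{\geq q}$. By \cite{FS}, the operators $\Phi_q$ with the same $q$ and different $y$ commute. Hence $E_j^q$ commutes with $\xi_{\geq q}$. It also commutes with every $D_i$, $i\leq q-2$. Therefore
\begin{equation}\label{eq:E}
E_j^q(\xi-D_{q-1})=(\xi-D_{q-1})E_j^q,\qquad E_{j+1}^{q-1}=E_{j+1}^q+E_j^qD_{q-1}.
\end{equation}

On $\R_\bZ$ let $\Phi=\sum_jy^jE_j$ be the limit of $\Phi_q$ as $q\to-\infty$. It commutes with $\xi$. The $E_j$ are the operators $\xi^{(1^j)}$ of \cite{Nen}.

\begin{proposition}[cf.~\cite{BJS,FS,Nen}]\label{pr:Phi}
The operator $\Phi$ is the automorphism of the ring $\R_\bZ[y]$ which fixes $y$ and all $x_i$ and sends $p_r$ to $p_r-(-y)^r$.
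\end{proposition}

Indeed, by the Billey--Jockusch--Stanley formula, adjoining a variable $y$ to the left of all $x_i$ acts as $\cdots(1+yD_{i-1})(1+yD_i)\cdots$. This is the substitution $p_r\mapsto p_r+y^r$, and $\Phi$ is its inverse at $-y$.

\section{Multiplication by a distant column}\label{sec:column}

\subsection{Moving the last entry}
Fix an integer $z$, with $z\geq3$ in the case of $\R_\bN$. Let $S_{\leq z}$ be the subgroup fixing all integers larger than $z$. For $u\in S_{\leq z-1}$ and $p\leq z$ put
$$u^{[p]}=s_ps_{p+1}\cdots s_{z-1}u.$$
Thus $u^{[z]}=u$ and $u^{[p]}(z)=p$, and every element of $S_{\leq z}$ has this form in exactly one way. We extend $\Sch_u\mapsto\Sch_{u^{[p]}}$ to a linear map $X\mapsto X^{[p]}$. In $\R_\bN$ we put $X^{[p]}=0$ for $p\leq0$. Inserting and deleting an entry in this way is a classical device, see \cite{Sot,BS}.

Let $p<z$. The permutations $s_iu^{[p]}<u^{[p]}$ are $u^{[p+1]}$, for $i=p$, and the $(s_hu)^{[p]}$, where $h\neq p-1$ is a left descent of $u$. Hence in $\R_\bZ$
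\begin{equation}\label{eq:step}
\xi X^{[p]}=X^{[p+1]}+\bigl((\xi-D_{p-1})X\bigr)^{[p]}.
\end{equation}
In $\R_\bN$ the same permutations appear in $\nabla\Sch_{u^{[p]}}$, with other positive coefficients. The \emph{column}
$$\eps_p=1^{[p]}=e_{z-p}(x_i,\ i<z)$$
satisfies $\delta\eps_p=d_p\eps_{p+1}$.

\begin{lemma}\label{lem:lift}
Let $X$ and $Y$ be homogeneous of the same degree, at least $3$. Suppose that $X\geq0$, that $\delta X=\delta Y$, and that only permutations $u^{[p]}$ with $u\in S_{\leq z-2}$ and $p\leq z-2$ occur in $Y$. Then $X=Y$.
\end{lemma}

\begin{proof}
Every $w'$ occurring in $\delta Y$ has the form $u^{[p]}$ with $u\in S_{\leq z-2}$ and $p\leq z-1$. It has a left descent $h\leq z-2$. Indeed, for $p\leq z-2$ take $h=p$. For $p=z-1$ we have $u\neq\mathrm{id}$, since $\ell(w')\geq2$, and we take a left descent of $u$.

Let $w$ occur in $X$, and let $i$ be a left descent of $w$. Since $X\geq0$, the permutation $w'=s_iw$ occurs in $\delta X=\delta Y$. Suppose that $i\geq z$. Then $s_i$ commutes with $s_h$, so $h$ is a left descent of $w$. Thus $s_hw$ occurs in $\delta Y$ and has the letter $i\geq z$, which is impossible. Hence $i<z$ and $w\in S_{\leq z}$. Moreover $w(z)\neq z$, since $w'$ has the letter $z-1$.

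We get $X-Y=\sum_{p<z}Z_p^{[p]}$ for some $Z_p$. If $p$ is the largest index with $Z_p^{[p]}\neq0$, then the part of $\delta(X-Y)$ with $w(z)=p+1$ is $d_pZ_p^{[p+1]}\neq0$. This contradicts $\delta X=\delta Y$.
\end{proof}

The next lemma is a special case of Pieri's rule \cite{Sot}, written in terms of the operators $D_i$. We include a proof of this form of the rule.

\begin{lemma}\label{lem:pieri}
If only elements of $S_{\leq z-2}$ occur in $X$, then for all $p\leq z$
\begin{equation}\label{eq:pieri}
\eps_pX=\sum_{j\geq0}\bigl(E_j^{p-j}X\bigr)^{[p-j]}=X^{[p]}+(\xi_{\geq p-1}X)^{[p-1]}+\cdots.
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{pr:facts}(a) it suffices to work in $\R_\bZ$. Denote the right hand side by $\Theta_pX$. For $j\geq1$ every monomial of $E_j^{p-j}$ contains some $D_i$ with $i\geq p-1$. So for $p=z$ and $p=z-1$ we have $\Theta_pX=X^{[p]}$, and the lemma follows from Proposition~\ref{pr:facts}(c).

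We claim that $\xi\Theta_p=\Theta_{p+1}+\Theta_p\xi$ for $p<z$. The parts with $w(z)=p+1$ agree. By \eqref{eq:step}, the parts with $w(z)=q=p-j$ agree if
$$E_{j+1}^{q-1}+(\xi-D_{q-1})E_j^q=E_{j+1}^q+E_j^q\xi,$$
and this follows from \eqref{eq:E}.

Now take $X=\Sch_u$ and use induction on $\ell(u)+z-p$. The case $u=\mathrm{id}$ is trivial, so let $u\neq\mathrm{id}$ and $p\leq z-2$. The claim and the induction hypothesis give $\xi(\eps_p\Sch_u)=\xi\Theta_p\Sch_u$. Since $\eps_p\Sch_u\geq0$, Lemma~\ref{lem:lift} applies.
\end{proof}

\subsection{Leibniz operators}
In this subsection $T$ is a Leibniz operator of degree $m\geq1$, and $P=T(1)$.

\begin{lemma}\label{lem:des}
Let $i$ be a descent neither of $u$ nor of any permutation occurring in $P$. Then $i$ is not a descent of any permutation occurring in $T\Sch_u$.
\end{lemma}

\begin{proof}
We use induction on $\ell(u)$; the case $u=\mathrm{id}$ is clear. Let $u\neq\mathrm{id}$. By induction and Proposition~\ref{pr:facts}(b), no permutation with the descent $i$ occurs in $\delta T\Sch_u=T\delta\Sch_u+(\delta P)\Sch_u$. Suppose that $w$ occurs in $T\Sch_u$ and has a reduced word ending with $i$. Since $\ell(w)\geq2$, deleting the first letter gives a permutation with the descent $i$ which occurs in $\delta T\Sch_u$, a contradiction.
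\end{proof}

Every maximal run of consecutive letters of a permutation contains one of its descents. Together with Proposition~\ref{pr:facts}(c), this gives the following consequence of Lemma~\ref{lem:des}. Fix $u$, and let $v$ be a $k$-Grassmannian permutation of bounded length. If $|k|$ is large, then
\begin{equation}\label{eq:split}
T(\Sch_v\Sch_u)=\sum_{x\ \text{$k$-Grassmannian}}\Sch_xX_x,\qquad X_x\geq0,
\end{equation}
where the letters of the permutations occurring in the $X_x$ lie in a finite interval which does not depend on $k$. Such a decomposition is unique.

In particular, if $m=1$ and $|k|$ is large, then
\begin{equation}\label{eq:deg1}
T\sigma_k=Z_0+\sigma_kZ_1+a_+\Sch_{s_{k+1}s_k}+a_-\Sch_{s_{k-1}s_k}
\end{equation}
with $Z_0,Z_1,a_\pm\geq0$. The equation $\delta T\sigma_k=d_kP+(\delta P)\sigma_k$ becomes
\begin{equation}\label{eq:deg1b}
\delta Z_0+d_kZ_1=d_kP,\qquad \delta Z_1+d_{k+1}a_++d_{k-1}a_-=\delta P.
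\end{equation}
Hence $\delta^2Z_0=d_k(d_{k+1}a_++d_{k-1}a_-)$, and \eqref{eq:pos} gives the next lemma.

\begin{lemma}\label{lem:deg1}
In \eqref{eq:deg1} the following are equivalent: $Z_0=0$; \ $Z_1=P$; \ $a_+=a_-=0$; \ $T\sigma_k=P\sigma_k$.
\end{lemma}

\begin{proposition}\label{pr:commute}
Let $T$ be admissible and $X\in\R$. If $z$ is sufficiently large, then
$$T(\eps_pX)=\eps_pT(X)\qquad\text{for all }p\leq z.$$
\end{proposition}

\begin{proof}
Take $X=\Sch_u$. We use induction on $\ell(u)$ and, for fixed $u$ and $z$, descending induction on $p$. The case $p=z$ is trivial, and so is the case $p\leq0$ in $\R_\bN$. For the other $p$ put $Y=T(\eps_p\Sch_u)\geq0$. The induction hypotheses give
\begin{align*}
\delta Y&=d_pT(\eps_{p+1}\Sch_u)+T(\eps_p\delta\Sch_u)+(\delta P)\eps_p\Sch_u\\
&=d_p\eps_{p+1}T\Sch_u+\eps_p\,\delta T\Sch_u=\delta(\eps_pT\Sch_u).
\end{align*}
If $p\leq z-2$, then Lemmas~\ref{lem:pieri} and~\ref{lem:lift} show that $Y=\eps_pT\Sch_u$.

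It remains to treat $p=z-1$. Put $k=z-1$, so that $\eps_p=\sigma_k$. If $u=\mathrm{id}$ and $m=1$, the claim is a part of the definition of admissibility. Otherwise $\ell(u)+m\geq2$. Write $Y=\sum_x\Sch_xX_x$ as in \eqref{eq:split}. In
$$\delta Y=d_kT\Sch_u+\sigma_k\,\delta T\Sch_u$$
no $x$ of length at least $2$ appears. Hence $X_x=0$ for $\ell(x)\geq3$, and $\delta X_x=0$ for $\ell(x)=2$. In the latter case $X_x$ has degree $\ell(u)+m-1\geq1$, so it vanishes by \eqref{eq:pos}. Thus $Y=Y_0+\sigma_kY_1$ with $Y_0,Y_1\geq0$ and
$$\delta Y_0+d_kY_1=d_kT\Sch_u,\qquad\delta Y_1=\delta T\Sch_u.$$
We get $\delta^2Y_0=0$. By \eqref{eq:pos}, $Y_0=0$, and then $Y_1=T\Sch_u$.
\end{proof}

\section{Proof of the key lemma}\label{sec:key}

We call an operator $T$ \emph{triangular} if only permutations $w\geq u$ occur in $T\Sch_u$. Every $M_X$ is triangular. The key lemma follows from the next two propositions.

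\begin{proposition}\label{pr:tri}
Every admissible operator is triangular.
\end{proposition}

\begin{proposition}\label{pr:mult}
Every triangular Leibniz operator $T$, of any degree, equals $M_{T(1)}$.
\end{proposition}

\subsection{Triangularity}
\begin{proof}[Proof of Proposition~\ref{pr:tri}]
We first show that the commutator $[\xi_{\geq q},T]$ is positive for every $q$ (for $q\geq1$ in $\R_\bN$). Fix $u$, put $p=q+1$, and take $z$ large. The formula \eqref{eq:pieri} is unitriangular, and inverting it gives a finite sum
$$\Sch_{u^{[p]}}=\eps_p\Sch_u-\eps_{p-1}\,\xi_{\geq q}\Sch_u+\sum_{j\geq2}\eps_{p-j}X_j,$$
where only permutations $u'\leq u$ occur in the $X_j$. Apply $T$, use Proposition~\ref{pr:commute}, and expand again by \eqref{eq:pieri}:
$$T\Sch_{u^{[p]}}=(T\Sch_u)^{[p]}+\bigl([\xi_{\geq q},T]\Sch_u\bigr)^{[p-1]}+\bigl(\text{terms with }w(z)\leq p-2\bigr).$$
The left hand side is non-negative, so $[\xi_{\geq q},T]\Sch_u\geq0$.

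In $\R_\bN$ we have $\nabla=\sum_{q\geq1}\xi_{\geq q}$, so these positive operators add up to $M_{\nabla P}$. In $\R_\bZ$ conjugate $T$ by the automorphism $s_i\mapsto s_{-i}$ of Proposition~\ref{pr:facts}(b). The result is admissible, so $[\xi-\xi_{\geq q},T]$ is positive too, and its sum with $[\xi_{\geq q},T]$ is $M_{\xi P}$. In both cases we have, entry by entry,
$$0\leq[\xi_{\geq q},T]\leq M_{\delta P}.$$
Hence $[\xi_{\geq q},T]$ is triangular, and so is $[D_q,T]=[\xi_{\geq q},T]-[\xi_{\geq q+1},T]$.

Now use induction on $\ell(u)$. Let $w$ occur in $T\Sch_u$, and let $q$ be a left descent of $w$. Then $s_qw$ occurs in
$$D_qT\Sch_u=[D_q,T]\Sch_u+TD_q\Sch_u.$$
So either $s_qw\geq u$, or $s_qu<u$ and $s_qw\geq s_qu$. In both cases $w\geq u$ by the subword property.
\end{proof}

We turn to Proposition~\ref{pr:mult}. Let $m$ be the degree of $T$, and put $P=T(1)$ and $K=T-M_P$. The operator $K$ is triangular, commutes with $\delta$, and kills $1$.

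If $m<0$, then $T=0$. If $m=0$, then $T$ is diagonal and commutes with $\delta$, so its eigenvalues at $u$ and $s_iu$ agree and $T$ is a scalar. From now on $m\geq1$.

\subsection{Back stable polynomials}
\begin{proof}[Proof of Proposition~\ref{pr:mult} for $\R_\bZ$]
We use induction on $m$. The operator $T$ is admissible: if $m=1$, then $Z_0=0$ in \eqref{eq:deg1} by triangularity, and Lemma~\ref{lem:deg1} applies. Write
$$\Phi T\Phi^{-1}=\sum_{j\geq0}y^jT_j,\qquad\Phi^{-1}=\sum_{j\geq0}y^jE'_j.$$
Then $T_0=T$, and $T_j$ has degree $m-j$. By Proposition~\ref{pr:Phi} we have $\Phi M_X\Phi^{-1}=M_{\Phi X}$. Hence
$$T_j(1)=E_jP\qquad\text{and}\qquad[\xi,T_j]=M_{\xi E_jP}.$$

We claim that every $T_j$ is positive and triangular. Fix $u$, take $z$ large, and then take $p$ very negative. On the finitely many elements involved, \eqref{eq:pieri} and its inverse read
$$\eps_{p'}X=\sum_j(E_jX)^{[p'-j]},\qquad X^{[p']}=\sum_j\eps_{p'-j}E'_jX\qquad(p'\leq p).$$
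By Proposition~\ref{pr:commute},
$$T\Sch_{u^{[p]}}=\sum_j(T_j\Sch_u)^{[p-j]}.$$
So $T_j$ is positive, and $u^{[p]}\leq w^{[p-j]}$ for every $w$ occurring in $T_j\Sch_u$. For $i<z$ and $q\geq p$ we get
$$r_u(i,q)=r_{u^{[p]}}(i,q+1)\leq r_{w^{[p-j]}}(i,q+1)=r_w(i,q).$$
For the other $i,q$ both ranks equal $\max(i-q+1,0)$, because $u$ and $w$ fix all integers outside the interval $(p,z)$. Thus $u\leq w$, which proves the claim.

By induction, $T_j=M_{E_jP}$ for all $j\geq1$. This says that $K$ commutes with $\Phi$. Suppose that $K\neq0$, and take a shortest $u$ with $Y=K\Sch_u\neq0$. Then $u\neq\mathrm{id}$. Since $\Phi\Sch_u-\Sch_u$ involves only shorter permutations, we have $\Phi Y=K\Phi\Sch_u=Y$. By Proposition~\ref{pr:Phi},
$$\log\Phi=-\sum_{r\geq1}(-y)^r\frac{\partial}{\partial p_r},$$
so $Y$ is a polynomial in the $x_i$. All permutations occurring in $Y$ are above $u$, so they have a common letter. By Proposition~\ref{pr:facts}(d), $Y=0$, a contradiction.
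\end{proof}

\subsection{Ordinary polynomials}
We need two standard facts \cite{Mac}. The ideal $x_1\R_\bN$ is spanned by the $\Sch_w$ with $w\geq s_1$. For $u\in S_t$ and the permutation $(t+1,u)=(t+1,u(1),\ldots,u(t))$ we have
\begin{equation}\label{eq:first}
\Sch_{(t+1,u)}=x_1^t\,\Sch_u(x_2,x_3,\ldots).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pr:mult} for $\R_\bN$]
Let $P\in\bR[x_1,\ldots,x_b]$. We use induction on $b$, for all degrees at once. If $b=0$, then $P=0$ and $T$ commutes with $\nabla$. So $T\Sch_u=0$ by \eqref{eq:pos} and induction on $\ell(u)$.

Let $b\geq1$. The operator $K$ preserves $x_1\R_\bN$ and commutes with the translations $\exp(c\nabla):x_i\mapsto x_i+c$. Hence it preserves $(x_1+c)\R_\bN$ for every $c\in\bR$. The polynomial
$$K(x_1X)-x_1K(X)=K\bigl((x_1+c)X\bigr)-(x_1+c)K(X)$$
is divisible by every $x_1+c$, so it is zero. Thus $K$ and $T$ commute with $x_1$. We can write
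$$T=\sum_{j\geq0}x_1^jT_j,\qquad P=\sum_{j\geq0}x_1^jP_j,\qquad K_j=T_j-M_{P_j},$$
where $T_j$ acts on $\bR[x_2,x_3,\ldots]$. We identify this ring with $\R_\bN$ by shifting the variables.

Fix $u$ and take $t$ large. By \eqref{eq:first}, the coefficient of $w$ in $T_j\Sch_u$ is the coefficient of $(t+j+1,w)$ in $T\Sch_{(t+1,u)}$. So it is non-negative. If it is non-zero, then $(t+1,u)\leq(t+j+1,w)$, and for $i,q\leq t$
$$1+r_u(i,q)=r_{(t+1,u)}(i+1,q)\leq r_{(t+j+1,w)}(i+1,q)=1+r_w(i,q).$$
Hence $T_j$ is positive and triangular. In particular, $K_j=0$ for $j>m$.

The relation $[\nabla,K]=0$ means that $[\nabla,K_j]=-(j+1)K_{j+1}$ for all $j$. So if $K_{j+1}=0$, then $T_j$ is a triangular Leibniz operator, and $T_j(1)=P_j$ depends on $b-1$ variables. By induction, $K_j=0$. Descending from $j=m$ to $j=0$, we get $K=0$.
\end{proof}

\section{Operators of degree one and the main theorems}\label{sec:main}

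\subsection{An obstruction on Young diagrams}
On Young diagrams $\xi$ deletes one box in all possible ways. This is its action on the $k$-Grassmannian permutations.

\begin{lemma}\label{lem:finite}
There is no operator $U$ of degree $1$ on Young diagrams, with non-negative integer entries, such that $U\varnothing=0$ and
$$\xi U\lambda=U\xi\lambda+\lambda\qquad\text{for }1\leq|\lambda|\leq6.$$
\end{lemma}

\begin{proof}
A diagram $\nu$ can occur in $U\lambda$ only if all diagrams of $\xi\nu$ occur in $U\xi\lambda+\lambda$. We use this at every step. We have $\xi U(1)=(1)$, so after conjugating all diagrams we may assume that $U(1)=(2)$. Then $U(2)=2\cdot(3)$, and $U(1,1)$ is either $(2,1)$ or $(3)+(1,1,1)$.

\emph{Case 1: $U(1,1)=(2,1)$.} Then $\xi U(2,1)=2\cdot(2,1)+2\cdot(3)$, so
$$U(2,1)=b\cdot(3,1)+c\cdot(2,2)+c\cdot(4),\qquad b+c=2.$$
In $\xi U(2,2)=U(2,1)+(2,2)$ the diagram $(2,2)$ can come only from $(3,2)$. So $(3,2)$ occurs $c+1$ times in $U(2,2)$, which gives $c+1\leq b$ and $c=0$. The rest of $U(2,2)$ is then sent by $\xi$ to $(3,1)$. This is impossible, since every diagram covering $(3,1)$ covers another diagram.

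\emph{Case 2: $U(1,1)=(3)+(1,1,1)$.} We write $\equiv$ for equality modulo diagrams with one row or one column. From $\xi U(3)\equiv\xi U(1,1,1)\equiv0$ we get $U(3)\equiv U(1,1,1)\equiv0$. From $\xi U(2,1)\equiv(2,1)$ we see that $U(2,1)$ is congruent to $(3,1)$, $(2,2)$, or $(2,1,1)$. The second option gives $\xi U(2,2)\equiv2\cdot(2,2)$, which is impossible. The rest of the argument uses only these congruences, so after another conjugation we may assume that $U(2,1)\equiv(3,1)$. Then
\begin{align*}
\xi U(2,2)&\equiv(2,2)+(3,1),& U(2,2)&\equiv(3,2),\\
\xi U(3,1)&\equiv2\cdot(3,1),& U(3,1)&\equiv2\cdot(4,1),\\
\xi U(3,2)&\equiv2\cdot(3,2)+2\cdot(4,1),& U(3,2)&\equiv b\cdot(4,2)+c\cdot(3,3)+c\cdot(5,1),
\end{align*}
where $b+c=2$. As in Case 1, the equation $\xi U(3,3)=U(3,2)+(3,3)$ shows that $(4,3)$ occurs $c+1$ times in $U(3,3)$, and that $c=0$. The rest of $U(3,3)$ is sent by $\xi$ to an element congruent to $(4,2)$. But each of $(5,2)$, $(4,3)$, $(4,2,1)$ covers another diagram which is neither a row nor a column.
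\end{proof}

\begin{proposition}\label{pr:integer}
A Leibniz operator $T$ with integer entries and $T(1)=\sigma_j$ is admissible.
\end{proposition}

\begin{proof}
Take $|k|$ large and consider \eqref{eq:deg1}. In $\R_\bN$ the second equation in \eqref{eq:deg1b} gives $(k+1)a_++(k-1)a_-\leq j$. So the integers $a_\pm$ vanish, and Lemma~\ref{lem:deg1} applies.

In $\R_\bZ$ the same equation reads $\xi Z_1+a_++a_-=1$. Suppose that $a_++a_-\neq0$; then $Z_1=0$. Identify Young diagrams with $k$-Grassmannian permutations. For $|\lambda|\leq6$, Lemma~\ref{lem:des} and \eqref{eq:split} give
$$T\lambda=U\lambda+\sigma_j\,V\lambda+\sum_{x}\Sch_x\,W_x\lambda,$$
where $x$ runs over $j$-Grassmannian permutations of length at least $2$. The operators $U,V,W_x$ act on Young diagrams and have non-negative integer entries. We have $U\varnothing=0$, and $V(1)=0$ because $Z_1=0$. The relation $\xi T=T\xi+1$ gives
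$$\xi U\lambda+V\lambda=U\xi\lambda+\lambda,\qquad\xi V\lambda\leq V\xi\lambda.$$
By the inequality and \eqref{eq:pos}, $V\lambda=0$ for $1\leq|\lambda|\leq6$. Now the equality contradicts Lemma~\ref{lem:finite}. Hence $a_\pm=0$, and Lemma~\ref{lem:deg1} applies again.
\end{proof}

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:real}]
The product of Schubert polynomials is a multiplication map with non-negative integer constants. Let $*$ be a multiplication map as in one of the theorems. We prove by induction on $\ell(v)$ that the operator $T:X\mapsto X*\Sch_v$ equals $M_{\Sch_v}$. The case $v=\mathrm{id}$ holds by definition. For $v\neq\mathrm{id}$ we have $T(1)=\Sch_v$ and, by induction,
$$(\delta T-T\delta)X=X*\delta\Sch_v=M_{\delta\Sch_v}X.$$
So $T$ is a Leibniz operator. By the key lemma it remains to check that it is admissible. This is automatic for $\ell(v)\geq2$, so let $v=s_j$.

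Under the hypothesis of Theorem~\ref{th:main} we use Proposition~\ref{pr:integer}. For Theorem~\ref{th:real} we use \eqref{eq:deg1} and Lemma~\ref{lem:deg1}. By Lemma~\ref{lem:des}, $Z_1$ is a multiple of $\sigma_j$. Condition (1) says that $Z_1=\sigma_j$, and condition (2) gives $Z_0=0$. Assume (3). By \eqref{eq:deg1b}, $Z_1=(1-a_+-a_-)\sigma_j$. Comparing the coefficients of $\sigma_k$ in $\nabla T\sigma_k=k\sigma_j+j\sigma_k$, we get
$$(k+1-j)a_++(k-1-j)a_-=0.$$
For $|k-j|\geq2$ this forces $a_\pm=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:merge}]
The numbers $m_{u,v}^w$ define a graded bilinear map on $\R_\bZ$, and $1$ is its unit by the first condition. Fix a reduced word of $w$, and count the shuffles for $u,v$ whose image becomes this word after deleting the first letter. Sorting them by the first letter of the image gives the left hand side of \eqref{eq:rec}. Sorting them by their own first letter and its colour gives the right hand side. So Theorem~\ref{th:main} applies.
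\end{proof}

\begin{remark}
The proof of uniqueness uses the non-negativity of $c_{u,v}^w$ only for products with a column, where it is given by Pieri's rule. Hence any combinatorial construction of a solution would also prove the non-negativity of all $c_{u,v}^w$.
\end{remark}

\section{Some remarks about the hypotheses}\label{sec:remarks}

\subsection{Constants of both signs}
Nenashev's theorem on Young diagrams needs no sign condition. For permutations this is no longer true.

\begin{example}\label{ex:signed}
Let $s_1$ act by exchanging $x_1$ and $x_2$, and put
$$X*Y=XY+(X-s_1X)(Y-s_1Y).$$
This product is graded and unital, and its structure constants are integers. It is commutative and associative, since it only multiplies the product of two anti-invariants of $s_1$ by $5$. The operators $\xi$ and $\nabla$ kill $x_1-x_2$ and commute with the divided difference $\partial_1$. So they commute with $s_1=1-(x_1-x_2)\partial_1$, and both satisfy the Leibniz rule for $*$. The same formula works in $\R_\bN$ for $\nabla$.
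\end{example}

If both operators are used, then triangularity can replace non-negativity.

\begin{proposition}
Let $*$ be a multiplication map on $\R_\bZ$ with arbitrary real structure constants, for which $\nabla$ also satisfies the Leibniz rule. If $m_{u,v}^w=0$ unless $w\geq u$, then $*$ is the product of Schubert polynomials.
\end{proposition}

\begin{proof}
Suppose that $Y=\Sch_u*\Sch_v-\Sch_u\Sch_v\neq0$, with $\ell(u)+\ell(v)$ minimal. Then $u\neq\mathrm{id}$ and $\xi Y=\nabla Y=0$. By \cite[Lemma~2]{Nen}, every $\partial/\partial p_r$ is a multiple of an iterated commutator of $\xi$ and $\nabla$. So $Y$ is a polynomial in the $x_i$, and $Y=0$ by Proposition~\ref{pr:facts}(d).
\end{proof}

\subsection{Young diagrams}
Our proofs use permutations with descents far from each other, and these are not available among Young diagrams. There $\xi$ and non-negativity do not determine the product.

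\begin{theorem}\label{th:young}
On the span of Young diagrams there is a graded, unital, commutative, and associative product with non-negative rational structure constants, for which $\xi$ satisfies the Leibniz rule, and which is not the Littlewood--Richardson product.
\end{theorem}

\begin{proof}
Let $Q$ add one box in all possible ways, with weight equal to the square of its content. This is a special case of Kerov's operators. We have $Q\varnothing=0$, and $\xi Q-Q\xi=2n$ on diagrams with $n$ boxes, see \cite{Oko}. Put $U\varnothing=0$, and on diagrams with $n\geq1$ boxes put
$$U=\sum_{j=1}^na_{n,j}\,Q^j\xi^{j-1},\qquad a_{n,j}=C_{j-1}\frac{(2n-2j+1)!}{(2n)!},$$
where $C_j$ is the Catalan number. On such diagrams $Q^n\xi^n=0$ and
$$\xi Q^j\xi^{j-1}=Q^j\xi^j+j(2n-j+1)\,Q^{j-1}\xi^{j-1}.$$
The recurrence $(j+1)C_j=2(2j-1)C_{j-1}$ gives
$$2n\,a_{n,1}=1,\qquad a_{n,j}+(j+1)(2n-j)\,a_{n,j+1}=a_{n-1,j}\quad(1\leq j<n).$$
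Hence $\xi U-U\xi=1$ on all non-empty diagrams.

Let $f^\lambda=\xi^{|\lambda|}\lambda$ be the number of standard tableaux of shape $\lambda$. Take $\varnothing$ as the unit, and for $|\lambda|=a\geq1$ and $|\mu|=b\geq1$ put
$$\lambda*\mu=f^\mu\,\frac{U^b\lambda}{b!}+f^\lambda\,\frac{U^a\mu}{a!}.$$
This product is commutative and non-negative. The Leibniz rule follows from the identity $\xi U^b\lambda=U^b\xi\lambda+bU^{b-1}\lambda$. It implies that $\xi^{a+b}(\lambda*\mu)=\binom{a+b}{a}f^\lambda f^\mu$. So for $|\nu|=c\geq1$
$$(\lambda*\mu)*\nu=f^\mu f^\nu\frac{U^{b+c}\lambda}{b!\,c!}+f^\lambda f^\nu\frac{U^{a+c}\mu}{a!\,c!}+f^\lambda f^\mu\frac{U^{a+b}\nu}{a!\,b!}.$$
This is symmetric in $\lambda,\mu,\nu$, which proves associativity. Finally,
$$(1)*(2)=\tfrac32\cdot(3)+\tfrac12\cdot(2,1)+\tfrac12\cdot(1,1,1),$$
which differs from Pieri's rule.
\end{proof}

The operator $U$ above shows that Lemma~\ref{lem:finite} is false over the rational numbers. So our argument in degree one cannot answer the following question.

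\begin{problem}
Is the product of Schubert polynomials the only multiplication map with non-negative real structure constants? By Theorem~\ref{th:real}, it is enough to show that $\Sch_{s_ks_j}$ has coefficient $1$ in $\sigma_k*\sigma_j$ when $k$ is far from $j$.
\end{problem}

\end{document}
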